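# Convergence to SLE without a priori estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A martingale observable shows that the Loewner driving function of a grid path is close to $\sqrt\kappa B$. Passing from this to convergence of the path has required further input, either crossing estimates for the model or control of the reversed path. We prove that for $\kappa\le4$ no further input is needed for local uniform convergence. For explorers whose turning probabilities are bounded below, and all $\kappa<8$, the Kemppainen–Smirnov crossing estimates follow as well. We also show that the mass of a DLA cluster is not conformally covariant.

## 1. Introduction.

Let $\gamma$ be a random simple path on a fine grid, joining two boundary points of a planar domain. A proof that $\gamma$ converges to $\mathrm{SLE}_\kappa$ normally has two parts. In the first, a martingale observable is used to show that the driving function is close to $\sqrt\kappa B$. Since the observable must be evaluated in the slit domains that the path creates, this argument usually gives more: the same conclusion holds conditionally on any initial piece of the path, wherever the grid is fine. We call this stronger conclusion $(\mathrm H_\kappa)$.

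The second part shows that the path itself converges. This is a real issue, because the driving function does not notice long trips into regions of small harmonic measure. Schramm and Sheffield [12] give examples, and exclude such trips for the harmonic explorer with a special martingale built from excursion measures. Kemppainen and Smirnov [4], extending Aizenman and Burchard [1], reduced the second part to a bound on unforced crossings, which must then be verified for each model, typically through positive association. Sheffield and Sun [13] showed that one may instead prove convergence of the driving functions of both the path and its reversal.

We will prove that the first part implies the second.

- If $\kappa\le4$, then $(\mathrm H_\kappa)$ alone implies local uniform convergence of the path (Theorem 3.1).
- If $\kappa<8$ and the path is an explorer on the hexagonal grid whose turning probabilities are bounded below, then $(\mathrm H_\kappa)$ implies the crossing bound of [4] in all slit domains, and hence uniform convergence (Theorem 3.2).
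- For $\kappa=6$, the hypothesis $(\mathrm H_\kappa)$ alone is not enough (Section 6.4).

No correlation inequality or reversibility is used. In particular, a single one-point function, the probability of passing to a given side of a point, determines the scaling limit as a curve (Corollary 3.3). We do not prove $(\mathrm H_\kappa)$ for any model in which it is open, such as the self-avoiding walk.

It is remarked in [12] that diffusion limited aggregation (DLA) appears in simulations not to be conformally invariant, although it too is defined by harmonic measure. In Section 7 we use a martingale to prove this for the distribution of mass in the cluster. The question for the cluster as a bare set remains open.

## 2. A boundary martingale of chordal SLE.

Let $\gamma$ be a simple path from $0$ into the upper half plane $\mathbb H$. It is parameterized by capacity if the conformal maps $g_t:\mathbb H\setminus\gamma[0,t]\to\mathbb H$ satisfy $g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity. Then

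$$\partial_tg_t(z)=\frac{2}{g_t(z)-W(t)},\qquad W(t)=g_t(\gamma(t)).\tag{2.1}$$

The path driven by $W=\sqrt\kappa B$ is $\mathrm{SLE}_\kappa$. It is continuous and transient, and for $\kappa\le4$ it is simple and meets $\mathbb R$ only at $0$ [10].

Fix $x>0$. The ratio $g_t'(x)/(g_t(x)-W(t))$ measures the size of a small half disc at $x$ relative to its distance from the tip. For $\mathrm{SLE}_\kappa$, its $\alpha$th power is a local martingale when $\alpha=8/\kappa-1$, and has strictly negative drift for smaller positive $\alpha$. This is the exponent in the boundary hitting estimates for SLE; see [2].

Our strategy is as follows. A strict inequality survives approximation, so the grid path has a similar supermartingale as long as the grid is fine at the relevant conformal scale. When the grid is not fine, the half disc is enclosed by a crosscut of bounded Euclidean length. A simple grid path can cross such a crosscut only a bounded number of times. On the other hand, we will see that for $\kappa\le4$ an invisible trip backward along the path is possible only if the same trip has already been made very many times. These two facts are incompatible.

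Write $\mathrm{rad}_z(U)$ for the distance from $z$ to $\mathbb C\setminus U$. We use the following standard facts; see [6, 8] for background.

**(F1)** If $f:\mathbb H\to U$ is conformal, then $\mathrm{rad}_{f(w)}(U)\asymp|f'(w)|\operatorname{Im}w$. This quantity changes by a bounded factor when $w$ moves a bounded hyperbolic distance (Koebe).

**(F2)** We have $\operatorname{diam}\gamma[0,t]\asymp\sqrt t+\max_{[0,t]}|W|$ ([7], Lemma 2.1).

**(F3)** If $X$ is a crosscut of $\mathbb H\setminus\gamma[0,t]$ contained in $\overline B(z,r)$, where $r\le1\le L$ and $|z|\le L$, then $\operatorname{diam}g_t(X)\le C\sqrt{Lr}$ (Beurling's estimate).

**(F4)** Let $f:\mathbb H\to U$ be conformal, $x\in\mathbb R$ and $s>0$. There is a crosscut $\sigma\subset\{s\le|w-x|\le4s\}$ of $\mathbb H$ which separates $B(x,s)\cap\mathbb H$ from $\infty$ and satisfies
$$\operatorname{length}f(\sigma)\le C\,\mathrm{rad}_{f(x+is)}(U).$$
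To obtain $\sigma$, join $x+is$ to each of $[x-4s,x-3s]$ and $[x+3s,x+4s]$ by a hyperbolic geodesic whose image is this short ([8], Corollary 4.18).

## 3. Statements of the results.

### 3.1. Grid paths and charts.

Fix a constant $M_0$. Let $D$ be a Jordan domain with distinct boundary points $a,b$. A *grid path* is a simple path $\gamma:[0,N]\to D\cup\{a,b\}$ from $a$ to $b$, with $N$ an integer, such that:

- each *step* $\gamma[n,n+1]$ has diameter at most $1$;
- each unit disc meets at most $M_0$ steps;
- its image under a conformal map $(D,a,b)\to(\mathbb H,0,\infty)$ has infinite capacity.

The last condition holds, for example, if $\gamma$ arrives at $b$ transversally to a straight piece of $\partial D$. A *model* is any collection of random grid paths in various domains, each taking countably many values. As in [12], the grid is fixed and the domains grow.

For $t<N$, let $D_t=D\setminus\gamma[0,t]$. A *chart* at time $t$ is a conformal map $\psi:D_t\to\mathbb H$, determined by $\gamma[0,t]$, with $\psi(\gamma(t))=0$ and $\psi(b)=\infty$. Set
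$$\mathrm{rad}(\psi):=\mathrm{rad}_{\psi^{-1}(i)}(D_t).$$
Our hypothesis on the model is the following.

**$(\mathrm H_\kappa)$** *For all $\varepsilon,T>0$ there is an $R$ with this property. For every path in the model, every integer time $n$ and every chart $\psi$ at time $n$ with $\mathrm{rad}(\psi)\ge R$, the conditional law given $\gamma[0,n]$ of the driving function of $\psi\circ\gamma[n,N]$, restricted to $[0,T]$, is within Prokhorov distance $\varepsilon$ of the law of $\sqrt\kappa B$.*

For a model with the domain Markov property, this says that the driving function converges as $\mathrm{rad}(\psi)\to\infty$, uniformly over slit domains.

The main examples are *explorers*. Here $\partial D$ is a cycle in the unit triangular grid, and $a,b$ are midpoints of two of its edges. Vertices on the left boundary arc are black, and those on the right arc are white. At each step the path enters a triangle through the midpoint of an edge that has a black vertex on the left and a white vertex on the right. If the third vertex has no color yet, it receives a random one. The path then goes to the center of the triangle and on to the midpoint of the other two-colored edge.

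A model of explorers is *elliptic* if there is a $p>0$ such that, whenever a vertex is colored, each color has conditional probability at least $p$.

### 3.2. Convergence: statement.

Given a chart $\phi$ at time $0$, let $\gamma^\phi$ be $\phi\circ\gamma$ parameterized by capacity.

**Theorem 3.1.** *Let $0\le\kappa\le4$, and suppose that a model satisfies $(\mathrm H_\kappa)$. As $\mathrm{rad}(\phi)\to\infty$, the path $\gamma^\phi$ converges in law to $\mathrm{SLE}_\kappa$, uniformly on compact time intervals.*

Following [4], call a topological quadrilateral $Q\subset D_t$ *avoidable* if two opposite sides lie on $\partial D_t$ and $Q$ does not disconnect $\gamma(t)$ from $b$ in $D_t$. A crossing of $Q$ joins the other two sides within $Q$. Let $\ell(Q)$ be the extremal length of the family of crossings.

**Theorem 3.2.** *Let $0\le\kappa<8$, and suppose that an elliptic model of explorers satisfies $(\mathrm H_\kappa)$. There is a constant $C$ such that, for every stopping time $\tau$ and every avoidable quadrilateral $Q$ in $D_\tau$,*
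$$\mathbf P\bigl[\gamma[\tau,N]\text{ crosses }Q\bigm|\gamma[0,\tau]\bigr]\le C/\ell(Q).\tag{3.1}$$
*As $\mathrm{rad}(\phi)\to\infty$, the path $\gamma^\phi$ converges in law to $\mathrm{SLE}_\kappa$, uniformly on $[0,\infty)$ in the spherical metric.*

For $0<\kappa<8$, Schramm's formula [11] says that $w\in\mathbb H$ lies to the left of $\mathrm{SLE}_\kappa$ with probability $u_\kappa(\arg w)$, where $u_\kappa(0)=0$, $u_\kappa(\pi)=1$ and $u_\kappa'(\theta)$ is proportional to $(\sin\theta)^{8/\kappa-2}$.

**Corollary 3.3.** *Let $0<\kappa<8$. Suppose that*
$$\mathbf P\bigl[z\text{ lies to the left of }\gamma\bigm|\gamma[0,n]\bigr]-u_\kappa(\arg\psi(z))\longrightarrow0\tag{3.2}$$
*as $\mathrm{rad}_z(D_n)\to\infty$, uniformly over the model, where $\psi$ is any chart at time $n$. Then $(\mathrm H_\kappa)$ holds, so (3.2) may replace it in both theorems.*

The harmonic explorer is elliptic with $p=1/6$, and Lemmas 3.1 and 4.2 of [12] give (3.2) with $\kappa=4$. Thus those two lemmas already imply the main theorem of [12].

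## 4. Small half discs get sealed.

Given a chart $\psi$ at time $n$, write $W$ and $g_t$ for the Loewner data of $\psi\circ\gamma[n,N]$, and $t_m$ for the capacity of $\psi\circ\gamma[n,m]$.

**Lemma 4.1.** *Suppose that $t_m\le L$ and $|W|\le L$ on $[0,t_m]$. Then the chart $g_{t_m}\circ\psi-W(t_m)$ has $\mathrm{rad}$ at least $c(L)\,\mathrm{rad}(\psi)$. Moreover, for fixed $L$, both $t_{m+1}-t_m$ and the oscillation of $W$ on $[t_m,t_{m+1}]$ tend to zero uniformly as $\mathrm{rad}(\psi)\to\infty$.*

*Proof.* Let $w=g_{t_m}^{-1}(W(t_m)+i)$. Since $\operatorname{Im}g_t(w)\ge1$ for $t\le t_m$, equation (2.1) gives $\operatorname{Im}w\ge1$, $|w|\le C(L)$ and $|g_{t_m}'(w)|\le e^{2L}$. The first claim follows from (F1).

The next step has diameter at most $1$ and touches $\partial D_m$. By Beurling's estimate, its image in the new chart has small harmonic measure from $i$. This image is connected and starts at $0$, so it has small diameter. Now use (F2). $\square$

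Let $\delta>0$ be small. Let $\tau$ be the first time at which $t=\delta^2$ or $|W(t)|=\delta$, and let $m$ be the least integer with $t_m\ge\tau$. We call the passage from $n$ to $m$ a *round* in the chart $\psi$, and put $\mathsf t=t_m$ and $\mathsf w=W(t_m)$.

If $\mathrm{rad}(\psi)$ is large, Lemma 4.1 shows that $\mathsf t\le2\delta^2$ and that $|W|\le2\delta$ on $[0,\mathsf t]$. Integrating (2.1) gives, uniformly for $1/2\le|w|\le2$,
$$g_{\mathsf t}(w)=w+\frac{2\mathsf t}{w}+O(\delta^3),\qquad g_{\mathsf t}'(w)=1-\frac{2\mathsf t}{w^2}+O(\delta^3).\tag{4.1}$$

*Proof of Corollary 3.3.* This is the argument of [7] and [12], Section 4, with a different observable. The function $F(w)=u_\kappa(\arg w)$, $w=x+iy$, satisfies
$$\frac\kappa2F_{xx}+\frac{2(xF_x-yF_y)}{|w|^2}=0.$$
The conditional probability in (3.2) is a martingale in $n$. Apply (3.2) at both ends of a round, with $z=\psi^{-1}(w)$ and $w\in\{i,1+i\}$. For $\mathrm{rad}(\psi)$ large in terms of $\delta$, Taylor's formula and (4.1) give
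$$-F_x(w)\,\mathbf E[\mathsf w]+\tfrac12F_{xx}(w)\,\mathbf E[\mathsf w^2-\kappa\mathsf t]=O(\delta^3),$$
where expectations are conditional on $\gamma[0,n]$.

Since $F_x(i)\ne0$, $F_{xx}(i)=0$ and $F_{xx}(1+i)\ne0$, both expectations are $O(\delta^3)$. By Lemma 4.1, the same holds in successive rounds while $t$ and $W$ stay bounded. Skorokhod embedding, as in [7], Section 3.3, turns these two estimates into $(\mathrm H_\kappa)$. $\square$

From now on assume $(\mathrm H_\kappa)$ with $\kappa<8$, and fix $\alpha>0$ with $(1+\alpha)\kappa<8$.

Consider a chart $\psi$ at time $n$ and a half disc $\Delta=\{w\in\mathbb H:|w-x|\le r\}$, where $x\in\mathbb R\setminus\{0\}$. Its *size* is $\xi(\Delta)=r/|x|$. If $n\le m<N$ and $\psi\circ\gamma[n,m]$ misses $\Delta$, let $\psi_m$ be the chart at time $m$ for which $\psi_m\circ\psi^{-1}(x)=\operatorname{sign}x$, and set
$$\xi_m=\sup_{w\in\Delta}\bigl|\psi_m\circ\psi^{-1}(w)-\operatorname{sign}x\bigr|.$$
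Thus $\xi_n=\xi(\Delta)$. Given constants $\delta$ and $R_0$, say that $\Delta$ is *sealed at time $m$* if it has not been hit by then, $\xi_m\le\delta$ and $\mathrm{rad}(\psi_m)<R_0$.

**Proposition 4.2.** *The constants $\delta\in(0,1/2)$ and $R_0$ can be chosen so that, given $\gamma[0,n]$, each half disc $\Delta$ is sealed at some time with probability at least $1-(\xi(\Delta)/\delta)^\alpha$.*

*Proof.* Take $x>0$; the other case is symmetric. Suppose that $\xi_m\le\delta$ and $\mathrm{rad}(\psi_m)\ge R_0$. Run a round in the chart $\psi_m$, ending at time $m'$. By (F2), the path stays within $O(\delta)$ of $0$ in this chart, so it does not hit the image of $\Delta$. By (4.1),
$$\frac{\xi_{m'}}{\xi_m}\le\frac{1-2\mathsf t+O(\delta^3)}{1+2\mathsf t-\mathsf w+O(\delta^3)}.$$
Hence
$$(\xi_{m'}/\xi_m)^\alpha\le1+\alpha\mathsf w-4\alpha\mathsf t+\tfrac12\alpha(1+\alpha)\mathsf w^2+O(\delta^3).$$

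The time $\tau$ is an a.s. continuous functional of $\sqrt\kappa B$. By $(\mathrm H_\kappa)$ and Lemma 4.1, as $R_0\to\infty$ the conditional law of the bounded pair $(\mathsf t,\mathsf w)$ converges uniformly to that of $(\tau,\sqrt\kappa B_\tau)$. For this limit, $\mathbf E\mathsf w=0$, $\mathbf E\mathsf w^2=\kappa\mathbf E\mathsf t$ and $\mathbf E\mathsf t=c_\kappa\delta^2$ with $c_\kappa>0$. Since $(1+\alpha)\kappa/2<4$, choosing first $\delta$ small and then $R_0$ large gives
$$\mathbf E\bigl[\xi_{m'}^\alpha\bigm|\gamma[0,m]\bigr]\le\xi_m^\alpha.\tag{4.2}$$

Starting at time $n$, run rounds until either $\xi_m>\delta$ or $\Delta$ is sealed. One of these must occur, because $N$ is finite and each round ends before time $N$. By (4.2) and optional stopping, the first alternative has probability at most $(\xi(\Delta)/\delta)^\alpha$. $\square$

To treat many half discs at once, we use a version of the classical comparison between capacity and Hausdorff content. Extremal length serves a similar purpose in [4].

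**Lemma 4.3.** *For every $\beta>0$ there are $e_0,C>0$ with the following property. Let $v:\mathbb H\to[0,1]$ be locally Lipschitz, vanish on a path from $0$ to $\infty$, and have energy $e=\int|\nabla v|^2\le e_0$. Let $\mathcal Y$ be a family of path-connected subsets of $\{v=1\}$ with bounded union, each having a limit point on $\mathbb R$. Then there are countably many half discs $\Delta_j$ such that every $Y\in\mathcal Y$ lies in one of them and*
$$\sum_j\xi(\Delta_j)^\beta\le Ce.$$

*Proof.* Let $\mathcal E(\Delta)$ and $\bar v(\Delta)$ be the energy and the mean of $v$ in a half disc $\Delta$. We use two forms of the Poincaré inequality. The mean over the concentric half disc of half the radius differs from $\bar v(\Delta)$ by at most $C\mathcal E(\Delta)^{1/2}$. Also, if $v$ equals a constant $c$ on a path in $\Delta$ whose diameter is at least a tenth of the radius, then $|\bar v(\Delta)-c|\le C\mathcal E(\Delta)^{1/2}$.

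Given $Y$, let $x\in\mathbb R$ be a limit point of $Y$, and let $d=\operatorname{diam}Y$. Let $\Delta^k$ have center $x$ and radius $s_k=2^{2-k}(|x|+d)$. Let $K$ be the largest $k$ with $s_k\ge2d$.

The half disc $\Delta^0$ contains a path of diameter at least $s_0/2$ on which $v=0$. The half disc $\Delta^K$ contains $Y$, and therefore a path of diameter at least $s_K/8$ on which $v=1$. Thus
$$1\le C\sum_{k=0}^K\mathcal E(\Delta^k)^{1/2}.$$
It follows that $\mathcal E(\Delta^k)\ge c\,2^{-k\beta}$ for some $k\le K$, where $c=c(\beta)>0$.

If $e_0$ is small, then $k\ge3$. Hence $d\le s_0/16$ and $|x|\ge s_0/8$. We have found a half disc $\Delta_Y\supset Y$ with $\xi(\Delta_Y)^\beta\le C\mathcal E(\Delta_Y)$.

By the Vitali covering lemma, there is a disjoint subfamily such that every $\Delta_Y$ lies in the fivefold enlargement of one of its members. These enlargements are the required $\Delta_j$. $\square$

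## 5. Local uniform convergence when $\kappa\le4$.

Take a sequence of paths and charts with $\mathrm{rad}(\phi)\to\infty$. In this section $\gamma_k$ denotes the $k$th path, mapped to $\mathbb H$ and parameterized by capacity. Its Loewner data are $W_k$ and $g^k_t$, and its steps end at the times $t_n$.

By $(\mathrm H_\kappa)$, we may couple the paths so that a.s. $W_k\to W$ locally uniformly, where $W$ drives an $\mathrm{SLE}_\kappa$ path $\eta$. Fix $T>0$.

### 5.1. Consequences of driving convergence.

The first two assertions below are essentially [12], Lemma 5.1.

**Lemma 5.1.** *Almost surely, the following hold.*

1. *If $\tau_k\to t$, then every limit point of $\gamma_k(\tau_k)$ lies in $\eta[0,t]$.*
2. *If $s<t$, then $\operatorname{dist}(\eta(s),\gamma_k[0,t])\to0$.*
3. *If $s<w$, there is a $\rho_*>0$ such that for all large $k$ there is a step time $t_n\in[(s+w)/2,w]$ at which $\gamma_k(t_n)$ can be joined to $\infty$ in $\mathbb H\setminus\gamma_k[0,t_n]$ without entering $B(\eta(s),\rho_*)$.*
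4. *If $w\ge0$ and $\theta>0$, there is a $d>0$ such that for all large $k$ and all $t\in[w+\theta,T]$, the image of $\mathbb R\cup\gamma_k[0,w]$ under $g_t^k$ is at distance at least $d$ from $W_k(t)$.*

*Proof.* If $z\in\overline{\mathbb H}\setminus\eta[0,t]$, the solution of (2.1) started at $z$ stays away from $W$ until after time $t$. The same then holds for $W_k$, with $k$ large, and for starting points near $z$. Together with (F2), this gives (1).

Every Hausdorff limit of $\gamma_k[0,t]$ is therefore an initial arc of $\eta[0,t]$. Its capacity is at least $t$, which gives (2).

For (3), choose $(s+w)/2<u<u'<w$. Let $X$ be the union of $\eta[u',\infty)$ and a small closed disc in $\mathbb H$ about $\eta(u')$, so that $X$ is at positive distance from $\eta[0,u]$. By (1) and (2), for large $k$ the path $\gamma_k$ first meets $X$ between times $u$ and $w$.

Let $t_n$ be the start of the step in which this happens. That step has vanishing capacity increment by Lemma 4.1, and vanishing diameter by (F1). Following the step to $X$, and then $X$ to $\infty$, gives the required path.

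For (4), let $G^k_t=g^k_t\circ(g^k_w)^{-1}$, and let $O^k_t$ be the limit of $G^k_t(x)$ as $x\downarrow W_k(w)$. The part of the image in (4) lying to the right of $W_k(t)$ is $[O_t^k,\infty)$. Define $G_t$ and $O_t$ similarly for $\eta$. Because $\eta$ is simple and avoids $\mathbb R$, the continuous function $O_t-W(t)$ is positive for $t>w$.

Fix $x>W(w)$. Since $(G_t^k)'\le1$ to the right of $W_k(w)$,
$$O^k_t\ge G_t^k(x)-(x-W_k(w)).$$
Also $G_t^k(x)\to G_t(x)\ge O_t$, uniformly on $[w,T]$. Taking $x$ close to $W(w)$ proves the bound on the right. The left side is treated in the same way. $\square$

### 5.2. The path does not return.

**Proposition 5.2.** *For $0<s<s'<T$,*
$$\lim_{r\to0}\ \limsup_{k\to\infty}\ \mathbf P\bigl[\operatorname{dist}(\eta(s),\gamma_k[s',T])<r/2\bigr]=0.$$

*Proof.* Suppose that a half disc is sealed at time $m$. By (F4) and (F1), its image in the chart $\psi_m$ is separated from $\infty$ by a crosscut in $\{2\le|w|\le8\}$ whose preimage in $D_m$ has length at most $CR_0$. Call this crosscut the *seal*. There is a constant $M$, depending only on $R_0$ and $M_0$, such that at most $M$ steps of the path meet a seal.

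Put
$$w_0=\frac{s+s'}2,\qquad\theta=\frac{s'-w_0}{3(M+1)},\qquad w_j=w_0+3j\theta\quad(0\le j\le M).$$

For small $r$, choose $y=y(r)>0$ such that $g_s^{-1}(W(s)+iy)$ is within $r/4$ of $\eta(s)$ with probability at least $1-r$. Let
$$z_k=(g_s^k)^{-1}(W_k(s)+iy),\qquad\mathcal B=\overline B(z_k,r).$$
These are determined by $\gamma_k[0,s]$. Let $n$ be the first integer, if there is one, such that:

- $t_n\ge s$;
- $\gamma_k[0,t_n]$ meets $\mathcal B$;
- $\gamma_k(t_n)$ can be joined to $\infty$ in $H_n:=\mathbb H\setminus\gamma_k[0,t_n]$ without entering $B(z_k,\sqrt r)$.

This is a stopping time.

Let $v$ equal $1$ on $\mathcal B$, vanish outside $B(z_k,\sqrt r)$, and be linear in $\log|z-z_k|$ in between. Its energy is $4\pi/\log(1/r)$. Every component of $\mathcal B\cap H_n$ is path connected and accumulates on $\partial H_n$.

Transport $v$ and these components to a chart at time $n$, and apply Lemma 4.3 with $\beta=\alpha$. By Proposition 4.2, outside an event of probability $C/\log(1/r)$ we have the following whenever $n$ exists:
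$$\text{each component of }\mathcal B\cap H_n\text{ lies in a half disc that gets sealed.}\tag{5.1}$$

Take $\rho_*$ from Lemma 5.1(3) with $w=w_0$. Take $d$ from Lemma 5.1(4), valid for all $w=w_j$. Let $L=|\eta(s)|+1$. Let $\mathcal G_r$ be the event that
$$|g_s^{-1}(W(s)+iy)-\eta(s)|\le r/4,\qquad2\sqrt r<\rho_*,\qquad C\sqrt{Lr}<d,$$
with $C$ as in (F3). Since $\rho_*$ and $d$ do not depend on $r$, we have $\mathbf P[\mathcal G_r]\to1$ as $r\to0$.

On $\mathcal G_r$, for large $k$, we have $B(\eta(s),r/2)\subset\mathcal B$, the time $n$ exists, and $t_n\le w_0$. It remains to show that on $\mathcal G_r$, for large $k$, (5.1) prevents $\gamma_k[s',T]$ from meeting $\mathcal B$. Suppose that it does meet $\mathcal B$, in the component $Y$ of $\mathcal B\cap H_n$.

We first claim that
$$\gamma_k\text{ visits }Y\text{ during each of the intervals }[w_j,w_j+\theta].\tag{5.2}$$
Let $t\le T$ be the first time in $[w_j,T]$ at which $\gamma_k(t)\in Y$, and suppose that $t>w_j+\theta$. Draw a line segment from $\gamma_k(t)$ toward a point of $\mathcal B\cap\gamma_k[0,t_n]$, stopping when it first meets $\mathbb R\cup\gamma_k[0,w_j]$.

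Until then the segment lies in $Y$, so it avoids $\gamma_k[w_j,t)$. It is therefore a crosscut of $\mathbb H\setminus\gamma_k[0,t]$ from the tip to $\mathbb R\cup\gamma_k[0,w_j]$. Its image under $g^k_t$ has diameter at least $d$ by Lemma 5.1(4), and at most $C\sqrt{Lr}$ by (F3). This contradiction proves (5.2).

By (5.1), a half disc containing $Y$ is sealed at some time $m$. Sealing precedes hitting, so $t_m\le w_0+\theta$. Write the chart at that time as
$$\psi_m=\bigl(g^k_{t_m}\circ\phi-W_k(t_m)\bigr)/\lambda_k.$$
The image of $Y$ under $g^k_{t_m}-W_k(t_m)$ is bounded uniformly in $k$, and lies at distance at least $\lambda_k/2$ from $0$. Hence $\lambda_k$ is bounded. If it stayed away from $0$ along a subsequence, Lemma 4.1 and (F1) would give $\mathrm{rad}(\psi_m)\to\infty$, whereas $\mathrm{rad}(\psi_m)<R_0$. Thus $\lambda_k\to0$.

The image under $g^k_{t_m}$ of the region inside the seal lies in a half disc of radius $8\lambda_k$. Capacity is subadditive, so the path cannot remain in that region throughout a time interval longer than $32\lambda_k^2$. For large $k$, it is therefore outside the seal at some time in each interval $[w_j+\theta,w_j+2\theta]$.

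By (5.2), the path meets the seal during each of the $M+1$ intervals $[w_j,w_j+2\theta]$. These intervals are separated by gaps of length $\theta$, so by Lemma 4.1 the meetings occur in $M+1$ different steps. This contradicts the definition of $M$. $\square$

### 5.3. Conclusion.

As in [12], Section 6.3, we use the fact that a point of a simple arc separates its past from its future.

*Proof of Theorem 3.1.* Fix $\varepsilon,h>0$. Consider the event that $\eta$ moves less than $\varepsilon$ in every subinterval of $[0,T]$ of length at most $3h$.

Suppose that on this event $|\gamma_k(\tau_k)-\eta(\tau_k)|>\varepsilon$ along a subsequence, with $\tau_k\le T$. By Lemma 5.1(1), we may assume that $\tau_k\to t$ and $\gamma_k(\tau_k)\to\eta(s_0)$, where $s_0<t-3h$. Choose $s\in h\mathbb N$ with $s_0<s<s+h<t$.

Any Hausdorff limit of $\gamma_k[s+h,\tau_k]$ is a subarc of $\eta[0,t]$ containing $\eta(s_0)$. By Lemma 5.1(1) and (2), it also contains $\eta(s+h,t)$. Hence it contains $\eta(s)$.

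Thus, on the event considered,
$$\mathbf 1\Bigl\{\sup_{[0,T]}|\gamma_k-\eta|>\varepsilon\Bigr\}\cdot\min_{s\in h\mathbb N\cap(0,T-h)}\operatorname{dist}\bigl(\eta(s),\gamma_k[s+h,T]\bigr)\longrightarrow0$$
almost surely. The minimum is over a finite set, so Proposition 5.2 implies that the indicator tends to zero in probability on this event. Its probability tends to $1$ as $h\to0$. $\square$

## 6. Crossing estimates when $\kappa<8$.

### 6.1. Local geometry of an explorer.

To each vertex of the triangular grid we associate the closed dual hexagon, with the same color. Every point of $\gamma[0,n]$ lies in both a black and a white hexagon colored by time $n$.

**Lemma 6.1.** *There is a universal $c_0>0$ such that the following hold in any chart at any time $t<N$.*

1. *The remainder $\gamma(t,\lfloor t\rfloor+1)$ of the current step is mapped into $\{c_0\le\arg w\le\pi-c_0\}$.*
2. *If $t$ is an integer, points of $D_t$ in black hexagons are mapped into $\{\arg w\ge c_0\}$, and points in white hexagons into $\{\arg w\le\pi-c_0\}$.*

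*Proof.* The function $\pi^{-1}\arg\psi$ is the harmonic measure of the black boundary, which consists of the left arc of $\partial D$ and the left side of the path.

Let $z$ be in the remainder of the step. A Harnack chain of bounded length joins $z$ to a point directly ahead of the tip, at distance a small constant times $|z-\gamma(t)|$. From that point both colors of boundary have harmonic measure bounded below. On the final half step, use $b$ in place of the tip. This gives (1).

For (2), let $H$ be a black hexagon. Stop Brownian motion when it leaves $D_t$ or the union of the six triangles around the center of $H$. The probability of stopping on the black boundary is positive on $H\cap D_t$.

Every prime end approached from $H\cap D_t$ is black, except possibly the tip and $b$. At black prime ends the probability tends to $1$. At the two exceptional points its lower limit within $H$ is at least $1/2$. Its infimum is therefore positive. There are only finitely many local configurations, so the bound is uniform. White hexagons are treated in the same way. $\square$

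### 6.2. Hitting probability estimate.

**Proposition 6.2.** *Under the assumptions of Theorem 3.2, there are $\beta,C>0$ such that, for any stopping time $\tau$, any chart $\psi$ at time $\tau$ and any half disc $\Delta$,*
$$\mathbf P\bigl[\psi\circ\gamma[\tau,N]\text{ hits }\Delta\bigm|\gamma[0,\tau]\bigr]\le C\,\xi(\Delta)^\beta.$$

*Proof.* Take $\Delta$ to be centered on the positive axis, and use the notation of Section 4, also at noninteger times.

Suppose that between times $m$ and $m'$ the path avoids $B(1,\lambda)$ in the chart $\psi_m$, and that $\xi_m\le\lambda/2$. The map $\psi_{m'}\circ\psi_m^{-1}$ extends by reflection to a univalent function on $B(1,\lambda)$ which fixes $1$ and omits $0$. Koebe's theorems give
$$\xi_{m'}\le16\,\xi_m/\lambda.\tag{6.1}$$
Fix $\lambda>0$ so that $\overline B(1,4\lambda)\subset\{|\arg w|<c_0\}$, and put $K=16/\lambda$. By Lemma 6.1(1), a step or the remainder of a step misses a half disc of size at most $\lambda/2$, and multiplies its size by at most $K$. We may therefore assume that $\tau$ is an integer.

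Let $\delta_1=\min\{\delta,\lambda/(2K)\}$. Suppose that $\Delta$ has not been hit by time $m$ and that $\xi_m\le\delta_1$. If $\mathrm{rad}(\psi_m)\ge R_0$, run a round. By (4.2) and Jensen's inequality, $\xi^\beta$ does not increase in expectation, for any $\beta\le\alpha$.

Suppose instead that $\mathrm{rad}(\psi_m)<R_0$. By (F4) and (F1), there is a crosscut $\sigma\subset\{\lambda\le|w-1|\le4\lambda\}$ separating the image of $\Delta$ from $0$ and $\infty$, whose preimage in $D_m$ has bounded length. This preimage meets at most a bounded number $M_1$ of hexagons. None of them is black at time $m$, by Lemma 6.1(2).

By ellipticity, with conditional probability at least $p^{M_1}$ none of them ever becomes black. In that case the path never meets $\sigma$, and so never hits $\Delta$. We then stop and set $\xi=0$.

Otherwise, let $m'$ be the end of the first step in which one of them becomes black. The path avoids $\sigma$ up to time $m'-1$. Two applications of (6.1) show that $\Delta$ has not been hit by time $m'$ and that $\xi_{m'}\le K^2\xi_m$.

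Choose $\beta\in(0,\alpha]$ with $(1-p^{M_1})K^{2\beta}\le1$. Iterating the two procedures makes $\xi^\beta$ a supermartingale, which we stop when $\xi=0$ or $\xi>\delta_1$. The half disc can be hit only in the second case, which has probability at most $(\xi(\Delta)/\delta_1)^\beta$. $\square$

### 6.3. Uniform convergence.

*Proof of Theorem 3.2.* Combining Proposition 6.2 with Lemma 4.3, we find that in any chart the probability of hitting some member of $\mathcal Y$ is at most $Ce$. For $e>e_0$ this bound is trivial.

Let $Q$ be avoidable, and choose a path from $\gamma(\tau)$ to $b$ in $D_\tau\setminus Q$. Since $D_\tau$ is simply connected, this path lies beyond one of the two sides joined by crossings. Call that side near and the other far.

Map $Q$ onto a rectangle, and let $f$ be the coordinate along it, normalized to be $0$ on the near side and $1$ on the far side. Put $v=\min\{1,(3f-1)_+\}$, and extend $v$ by $0$ and $1$ beyond the respective sides. Its energy is at most $9/\ell(Q)$. Taking for $\mathcal Y$ the components of the far side in $D_\tau$ proves (3.1).

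In particular, an avoidable quadrilateral of sufficiently large extremal length is crossed with probability less than $1/2$. This is Condition C2 of [4]. Under that condition, convergence in law of the driving functions implies local uniform convergence in law of the paths parameterized by capacity, and the limiting path is driven by the limiting function ([4], Proposition 2.6 and Corollary 1.7).

It remains to control large times. Let $r<\rho$, and stop $\gamma^\phi$ when it first reaches $\{|w|=\rho\}$. This happens by capacity time $\rho^2/2$, and the tip is then joined to $\infty$ by a ray outside $B(0,\rho)$. Apply the first paragraph to the function that interpolates logarithmically between $1$ on $\overline B(0,r)$ and $0$ outside $B(0,\rho)$. We get
$$\mathbf P\bigl[\gamma^\phi[\rho^2/2,\infty)\cap B(0,r)\ne\varnothing\bigr]\le C/\log(\rho/r).$$
Together with the transience of $\mathrm{SLE}_\kappa$, this gives uniform convergence in the spherical metric. $\square$

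### 6.4. An example with $\kappa=6$.

The percolation explorer satisfies $(\mathrm H_6)$. This is Smirnov's theorem [14] in its form for Carathéodory convergent domains; see [4, 5]. We alter the explorer so that $(\mathrm H_6)$ persists but the path does not converge to $\mathrm{SLE}_6$.

Let $D$ be a rhombus of side $L$, with $a$ and $b$ next to opposite corners. Let $J$ be the middle third of a white side. Consider the first two rows of interior vertices alongside $J$, and the first time one of them is about to be colored.

If this vertex lies alongside the middle third of $J$, color it black. For the next $\lfloor L/20\rfloor$ steps, color first-row vertices black and second-row vertices white. At all other times use fair coins. During the forced steps, the path runs between the two rows, parallel to $J$, back toward $a$.

At any time in this run, the remainder of the run is cut off from $b$ by a connected set of bounded diameter containing the tip. By Beurling's estimate and (F2), in every chart with large $\mathrm{rad}$ it contributes negligible capacity and negligible motion of $W$.

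Before the run the path agrees with percolation. After it, $(\mathrm H_6)$ for percolation applies in the new slit domain, by Lemma 4.1. Hence the altered model satisfies $(\mathrm H_6)$.

Normalize $\phi$ so that the center of $D$ maps to the unit circle. By the Russo–Seymour–Welsh estimates, the run occurs before some fixed capacity time with probability bounded below as $L\to\infty$. On this event $\gamma^\phi$ travels a distance bounded below in vanishing time. So the conclusion of Theorem 3.1 fails for $\kappa=6$.

## 7. A martingale obstruction for DLA.

Let $D$ be a Jordan domain and $z_0\in D$. On the triangular grid of mesh $\epsilon$, declare the vertices outside $D$ occupied. Repeatedly start a simple random walk at a vertex nearest to $z_0$, and occupy the first vertex at which it has an occupied neighbor. Let $X_1,X_2,\ldots$ be the vertices so occupied.

Stop at a random time $N_\epsilon$ which tends to infinity in probability, and at which the cluster is still at a distance from $z_0$ bounded below. Call any subsequential limit in law of $N_\epsilon^{-1}\sum_{j\le N_\epsilon}\delta_{X_j}$ a *DLA measure* for $(D,z_0)$.

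Conformal covariance with dimension $d$ would mean that a conformal map $\phi$ carries a DLA measure $\mu$ to the probability measure $\mu^{\phi,d}$ proportional to $\phi_*(|\phi'|^d\mu)$.

**Theorem 7.1.** *Let $\phi$ be conformal on a neighborhood of $\overline D$ and not affine, and let $d\ne0$. If $\mu$ and $\mu'$ are DLA measures for $(D,z_0)$ and $(\phi(D),\phi(z_0))$, then the laws of $\mu^{\phi,d}$ and $\mu'$ are mutually singular.*

The martingale in the proof is the discrete form of Richardson's conserved moments for Hele-Shaw flow [9]. Dembo and Junge [3] recently used the same cancellation to bound the perimeter of DLA from below.

*Proof.* For a polynomial $f(z)$, the mean increment of $f$ in one step of the walk is $O(\epsilon^3)$. The walk takes $O(\epsilon^{-2})$ steps in expectation. Hence
$$\mathbf E[f(X_{n+1})\mid X_1,\ldots,X_n]=f(z_0)+O(\epsilon).$$
By Azuma's inequality and a union bound, the averages $n^{-1}\sum_{j\le n}f(X_j)$ are close to $f(z_0)$ simultaneously for all large $n\le N_\epsilon$, with high probability. By Runge's theorem, almost surely
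$$\int f\,d\mu=f(z_0)\quad\text{for all }f\text{ holomorphic near }\overline D.\tag{7.1}$$
The corresponding identity holds for $\mu'$. We show that it fails for $\mu^{\phi,d}$.

Suppose that it holds. Put $g=\log(\phi'/\phi'(z_0))$, with $g(z_0)=0$, and $h=\operatorname{Re}g$. Applying the two identities to $g$ and $g\circ\phi^{-1}$ gives
$$\int h\,d\mu=0=\int he^{dh}\,d\mu.$$
Since $h(e^{dh}-1)$ has constant sign, $h=0$ $\mu$-a.e. Then (7.1) for $g^2$ gives $\operatorname{Im}g=0$ $\mu$-a.e.

As $\phi$ is not affine, $g$ has finitely many zeros in $\overline D$. So $\mu$ is carried by a finite set not containing $z_0$. A polynomial which vanishes on that set and equals $1$ at $z_0$ contradicts (7.1). $\square$
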